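\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hS}{\hat S}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Binary actions of almost simple groups]{The binary actions of almost simple groups of Lie type of characteristic 2}
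\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group whose socle is a group of Lie type of rank at least $2$ over a field of even order $q$. Leaving aside six small socles, we determine all faithful transitive binary actions of $G$, with no condition on the order of a point stabilizer. The non-regular ones fall into six families, and in each of them a point stabilizer has order at most $2(q+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a finite set $\Omega$. Two tuples $I,J\in\Omega^n$ are \emph{$2$-related} if, for all $i$ and $j$, some element of $G$ maps $(I_i,I_j)$ to $(J_i,J_j)$. The action is \emph{binary} if $2$-related tuples, of any length, always lie in the same $G$-orbit.

The primitive binary groups are known \cite{GLS}, and attention has turned to arbitrary actions of groups close to simple. Gill and Guillot treated the alternating groups, $\PSL_2(q)$ and the Suzuki groups \cite{GG1,GG2}. Del Valle and Gill treated the quasisimple sporadic groups \cite{dVG}, and announce there joint work with Liebeck on quasisimple groups of untwisted rank at most $2$.

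The result closest to ours is due to Gill, Guillot and Liebeck \cite[Theorem 1]{GGL}. They prove that if a \emph{simple} group of Lie type of characteristic $2$ has a binary action with a proper point stabilizer of \emph{even} order, then the group is symplectic, unitary or a Suzuki group, and the stabilizer contains the centre of a root subgroup. They conjecture that the stabilizer equals that centre.

We allow every group of automorphisms containing the simple group and every stabilizer, and we obtain a necessary and sufficient condition. Rank means twisted rank, and $\PSL_4(q)$ and $\PSU_4(q)$ are also regarded as $\Omega_6^\pm(q)$.

\begin{theorem}\label{t:main}
Let $G$ be almost simple, with socle $S$ of Lie type of rank at least $2$ over $\F_q$, where $q=2^f$. Assume that $S$ is not
\[
\PSL_3(2),\quad \PSL_3(4),\quad \PSL_4(2),\quad \PSU_4(2),\quad \Sp_4(2)'\quad\text{or}\quad G_2(2)'.
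\]
Let $H$ be a non-trivial subgroup of $G$ not containing $S$. The action of $G$ on the cosets of $H$ is binary if and only if one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $|H|=2$ and $H\not\le S$.
\item[{\rm (ii)}] $S=\Sp_{2n}(q)$ or $\PSU_n(q)$ and $H$ is the group of all transvections with a given centre; or $S=\Sp_4(q)$ and $H$ is a short root subgroup.
\item[{\rm (iii)}] $S=\PSU_n(q)$ and $H$ is a group of homologies with a common centre.
\item[{\rm (iv)}] $S=G_2(q)$ with $f$ odd, $|H|=3$ and $C_S(H)\cong\SU_3(q)$.
\item[{\rm (v)}] $S=\Omega(V)=\Omega_{2n}^\pm(q)$ with $n\ge3$, $G\le\mathrm{P\Gamma O}(V)$, and $H=\Or(W)\cong D_{2(q+1)}$ for an anisotropic plane $W\le V$.
\item[{\rm (vi)}] $S=\Sp_{2n}(2)$ and $H=\Sp(W)\cong S_3$ for a non-degenerate plane $W$.
\end{itemize}
\end{theorem}

A \emph{homology} is the image in $\mathrm{PGU}_n(q)$ of a non-trivial isometry that fixes $w^\perp$ pointwise, for some non-singular point $\la w\ra$ called its centre. In (v) and (vi), $H$ acts trivially on $W^\perp$. The condition on $G$ in (v) is a restriction only when $S=\Omega_8^+(q)$, where it excludes triality.

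A binary action is binary on each orbit, so we have the following consequence.

\begin{corollary}
Let $G$ be as in Theorem \ref{t:main}. In any binary action of $G$, transitive or not, a point stabilizer either contains $S$ or has order at most $2(q+1)$.
\end{corollary}

For the simple groups covered here, Theorem \ref{t:main} also shows that the conjecture of \cite{GGL} holds with the one exception (vi). We do not treat socles of rank $1$ or the six small socles; for simple groups of rank $1$ and stabilizers of even order, see \cite{GG2}. Some exclusions are necessary, as the natural actions of $S_6\cong\Sp_4(2)$ and $S_8\cong\PSL_4(2).2$ show.

The method of \cite{GGL} starts from an involution of maximal fixity. In an almost simple group this involution may be an outer automorphism, and (i) shows that no contradiction can come from it alone. We work instead with all pointwise stabilizers at once. The main difficulty is to exclude subgroups generated by outer involutions. We use the classification of component groups in \cite{GGL}, part of which is computational, but we need no further machine computation.

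\subsection*{Structure of the paper}
In \S\ref{s:closed} we give a criterion for an action to be binary and collect background. In \S\ref{s:tri} we construct triples of conjugate elements of odd order to which the criterion can be applied. A minimal counterexample $H$ is studied in the next three sections: $|H\cap S|$ is shown to be odd in \S\ref{s:even}, $H$ is reduced to a generalized dihedral group in \S\ref{s:odd}, and that case is eliminated in \S\ref{s:dih}. In \S\ref{s:conv} we prove that the actions (i)--(vi) are binary.

\section{Binary actions and closed subgroups}\label{s:closed}

\subsection{Closed subgroups}
Let $G$ act on $\Omega$. A subgroup is \emph{closed} if it is the pointwise stabilizer of a non-empty subset. An \emph{atom} is a minimal non-trivial closed subgroup. If $x$ has a fixed point, then $\cl(x)$ denotes the smallest closed subgroup containing $x$; it is normalized by $C_G(x)$. The next lemma extends the three-point criterion of \cite[Lemma 2.4]{GG1}.

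\begin{lem}\label{l:helly}
The action is binary if and only if $X\cap YZ=(X\cap Y)(X\cap Z)$ for all closed subgroups $X,Y,Z$.
\end{lem}

\begin{proof}
Suppose that the action is binary. Let $X,Y,Z$ be the stabilizers of tuples $A,B,C$, and let $x=yz\in X\cap YZ$. The elements $1,x^{-1},y^{-1}$ show that $(A,B,C)$ and $(A,B,C^{x^{-1}})$ are $2$-related. So some $g\in X\cap Y$ has $gx\in Z$, and $x=g^{-1}\cdot gx$.

Conversely, let $I,J$ be $2$-related of length $n\ge3$. By induction we may assume that $I_k=J_k$ for $k<n$, and that $I_n$ is mapped to $J_n$ by some $y\in Y=G_{I_1,\dots,I_{n-2}}$ and by some $z\in Z=G_{I_{n-1}}$. With $X=G_{I_n}$, write $yz^{-1}=ab$, where $a\in X\cap Y$ and $b\in X\cap Z$. Then $a^{-1}y=bz$ maps $I$ to $J$.
\end{proof}

A \emph{triangle} is a triple $(x,y,z)$ with $xy=z$. Suppose that the action is binary and that $x,y,z$ lie in closed subgroups $X,Y,Z$. By Lemma \ref{l:helly}, there are elements $a,b,c$, which we call \emph{medians}, with
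\begin{equation}\label{e:med}
x=ac,\quad y=c^{-1}b,\quad z=ab,\qquad a\in X\cap Z,\quad b\in Y\cap Z,\quad c\in X\cap Y.
\end{equation}

\begin{lem}\label{l:atom}
Let the action be binary, let $A$ be an atom and let $1\ne a\in A$. If $a\in YZ$ with $Y,Z$ closed, then $A\le Y$ or $A\le Z$. If $y$ has a fixed point and $ya$ is conjugate to $y$, then $A\le\cl(y)$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{l:helly}. Applied to $a=y^{-1}\cdot ya$, it gives $A\le\cl(y)$ or $A\le\cl(ya)$. In the second case $y\in\cl(ya)$, so the two conjugate closures coincide.
\end{proof}

\subsection{Groups of Lie type}
From now on $S$ is as in Theorem \ref{t:main}. The Tits group is disposed of at the start of \S\ref{s:even}, and until then we leave it aside. Write $S=O^{2'}(\hS)$, where $\hS=\bG^F$ and $\bG$ is simple of adjoint type. Let $h$ be the Coxeter number and $\alpha_0$ the highest root. We use the following facts from \cite[Chapters 2--4]{GLS3}, and we use \cite{AS} for involution classes and centralizers.

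\begin{itemize}
\item[(F1)] If $Q$ is the unipotent radical of a proper parabolic subgroup, then $C_{\Aut(S)}(Q)=Z(Q)$, and this group contains a long root subgroup. A group of automorphisms that normalizes a $2$-subgroup $Y\ne1$ of $S$ normalizes such a $Q$ containing $Y$ (Borel--Tits).
\item[(F2)] The index $|\hS:S|$ is odd. The group $\Aut(S)/\hS$ is abelian, except that it is $S_3\times C_f$ for $\Omega_8^+(q)$.
\item[(F3)] An outer involution has either \emph{field type}, meaning that it is induced by a Steinberg endomorphism with square $F$, or \emph{graph type}. Graph type occurs only for $A_n^\pm$, $D_n^\pm$ and $E_6^\pm$. An outer involution centralizes no Sylow $2$-subgroup, and one of field type does not even centralize the centre of a Sylow $2$-subgroup.
\end{itemize}

For a classical group, $V$ is the natural module, $B$ is its form, and the \emph{rank} of $g$ is $\dim[V,g]$. For a singular vector $v$, let $Q_v$ be the unipotent radical of the stabilizer of $\la v\ra$. In the symplectic and unitary cases, $T_v$ is the group of transvections with centre $\la v\ra$. Then $Q_v/T_v\cong v^\perp/\la v\ra$, and we speak of elements of $Q_v$ lying \emph{over} a vector. In the orthogonal case $Q_v\cong v^\perp/\la v\ra$ consists of the Siegel elements $\rho_{v,w}$, and $\rho_{v,w}$ is a long root element when $w$ is singular.

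For an involution $t\in S$, join two elements of $t^S$ if their product is in $t^S$. Let $\Delta(t)$ be the group generated by the connected component of $t$.

\begin{thm}[{\cite[Theorem 2]{GGL}}]\label{t:comp}
We have $\Delta(t)=S$ unless $t$ is a symplectic or unitary transvection, $t$ is a short root element of $\Sp_4(q)$, or $t$ is in an exceptional class of $\SL_6(2)$, $\PSU_6(2)$, $\PSU_7(2)$, $\Sp_6(2)$, $\Omega_{12}^+(2)$ or $\Sp_{12}(2)$. The exceptional involutions have rank $3,3,3,3,6,6$ respectively, and $\Delta(t)$ is then elementary abelian of order $2^9,2^9,2^9,2^6,2^{15},2^{15}$.
\end{thm}

In the exceptional cases $\Delta(t)$ is the full group of square, Hermitian, symmetric or alternating matrices supported on $[V,t]$. It therefore contains involutions of rank $2$, and in the first two cases it contains transvections. The theorem also holds for the Tits group.

\begin{lem}\label{l:orth}
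Let $M$ be a non-degenerate quadratic space of even dimension at least $4$ over $\F_q$, not of type $\Or_4^+(2)$. For every non-singular $w\in M$ there are a vector $w'$ and a singular vector $s\ne0$ such that $w'$, $w+w'$, $w'+s$ and $w+w'+s$ are non-singular.
\end{lem}

\begin{proof}
Take $w'=\lambda w$ with $\lambda\neq0,1$ if $q>2$, and take $\la w,w'\ra$ anisotropic if $q=2$. Choose $s\in\la w,w'\ra^\perp$.
\end{proof}

\section{Triangles of elements of odd order}\label{s:tri}

Let $x\in\Aut(S)$ have odd order. An \emph{even triangle on $x$} is a triangle $(x,y,z)$ such that $y$ and $z$ are $S$-conjugate to generators of $\la x\ra$ and $\la x,y\ra$ has even order. We call $x$ \emph{special} if it is a homology of $\PSU_n(q)$ or generates a group as in (iv).

If $x$ normalizes an abelian group $A$, then $x^A=x[A,x]$, and so
\begin{equation}\label{e:ab}
x\cdot x^u\in x^2[A,x]=(x^2)^A\qquad(u\in A).
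\end{equation}
Thus there is an even triangle on $x$ whenever $x$ acts non-trivially on an abelian $2$-subgroup of $S$.

\begin{lem}\label{l:form}
Suppose that $S$ is not $\Sp_{2n}(q)$, $F_4(q)$ or ${}^2F_4(q)$. Let $x\in\hS$ have odd order and centralize a long root subgroup $U_0$ of order $q$. Put $Q=O_2(C_S(U_0))$ and $M=Q/U_0$. There is a non-degenerate quadratic form $\varphi$ on $[M,x]$ such that, for $u\in Q$ lying over $[M,x]$, we have $x\cdot x^u\in(x^2)^Q$ if and only if $\varphi(uU_0)=0$.
\end{lem}

\begin{proof}
The element $x\cdot x^u$ is $Q$-conjugate to $x^2\varphi(uU_0)$ for a unique $\varphi(uU_0)\in U_0$. In the algebraic group, $\varphi$ is a morphism, equivariant for a maximal torus containing $x$. So in root coordinates it has the form $\sum c_\beta\xi_\beta\xi_{\alpha_0-\beta}$, summed over the pairs of roots of $M$ that are non-trivial on $x$.

Each pair of root subgroups generates a copy of the unitriangular group of $\SL_3$, on which $x$ acts as some $\mathrm{diag}(1,\mu,1)$. A product of two such pseudoreflections with distinct centres and distinct axes has rank $2$. Hence $c_\beta\ne0$.
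\end{proof}

\begin{prop}\label{p:par}
Let $x\neq1$ have odd order. Suppose that $x$ lies in a proper parabolic subgroup of $\hS$, or that $x\notin\hS$ has prime order. Then $x$ is special or there is an even triangle on $x$.
\end{prop}

\begin{proof}
A field or graph-field automorphism acts non-trivially on a long root subgroup. A graph automorphism of order $3$ has a centralizer of even order, so it normalizes a parabolic subgroup. It then normalizes a conjugate of the abelian group generated by the root subgroups of $D_4$ of height at least $3$, and acts on it non-trivially. So \eqref{e:ab} applies when $x\notin\hS$.

Let $x$ lie in a parabolic subgroup. By \eqref{e:ab} we may assume that $x$ centralizes the centre of its radical, and hence a long root subgroup $U_0$. Put $Q=O_2(C_S(U_0))$. For $\Sp_{2n}(q)$, $F_4(q)$ and ${}^2F_4(q)$, the element $x$ acts non-trivially on the abelian group $Q$, $Z(Q)$ or $Z_2(Q)$ respectively. In the other cases Lemma \ref{l:form} gives an even triangle unless $\dim[M,x]=2$ and $\varphi$ is anisotropic.

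In types $D$ and $E$, some root $\gamma$ orthogonal to $\alpha_0$ is non-trivial on $x$. The roots of $M$ contain four disjoint pairs $\{\delta,\delta+\gamma\}$, so $\dim[M,x]\ge4$. In type $A$, dimension $2$ means that $x$ is a pseudoreflection modulo scalars. In type $G_2$, the eigenvalues on $M$ are $\mu^{\pm1},\mu^{\pm3}$, so dimension $2$ means that $\mu^3=1$. In both cases $\varphi$ is anisotropic exactly when $F$ swaps the two roots, that is, when $x$ is special.
\end{proof}

An element of $\hS$ that lies in no proper parabolic subgroup has a centralizer of odd order, so it is regular semisimple.

\begin{lem}\label{l:reg}
Let $x\in\bG$ be regular semisimple of odd prime order $r$. Then $r\ge h$, with equality only in type $A$. If $r>h$, then $C_\bG(x)$ is a torus, and the order of $N_\bG(\la x\ra)/C_\bG(x)$ is at most $h$ and divides $r-1$. The regular elements of order $h+1$ form a single class.
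\end{lem}

\begin{proof}
The Kac coordinates of a regular element are positive \cite{Reeder}. This gives $r\ge h$ and the last assertion, and $h$ is even outside type $A$. If $r>h$, then $r$ does not divide the order of the Weyl group, so $C_\bG(x)$ is connected. A generator of $N_\bG(\la x\ra)/C_\bG(x)$, of order $e$ say, then has an eigenvalue of order $e$ in the reflection representation. So $e$ divides a degree of the Weyl group \cite{Springer}.
\end{proof}

The congruence in the next proof is due to Gow \cite{Gow}.

\begin{lem}\label{l:parity}
Let $K$ be the fixed group of a Steinberg endomorphism of a semisimple group in characteristic $2$, and let $x\in K$ have a centralizer of odd order. Suppose that some generator $s$ of $\la x\ra$ lies in $xO^{2'}(K)$ but not in $C=x^K$. Then there are $x',x''\in C$ with $x'x''=s^2$ and $|\la x',x''\ra|$ even.
\end{lem}

\begin{proof}
The number of pairs in $C\times C$ with product $s^2$ is
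\[
\frac1{|C_K(x)|}\sum_\chi\frac{|C|\chi(x)}{\chi(1)}\,\chi(x)\chi(s^{-2}).
\]
As $|C|_2=|K|_2$, only characters of $2$-defect zero contribute modulo $2$. These are the products of the Steinberg character with the linear characters of $K/O^{2'}(K)$. There is an odd number of them, and they contribute equal odd terms. So the number of pairs is odd.

Write the pairs as $(sk,k^{-1}s)$. The map $k\mapsto k^{-1}$ permutes them, so some pair has $k^2=1$. Here $k\ne1$ since $s\notin C$, and $k\in\la sk,ks\ra$.
\end{proof}

\begin{prop}\label{p:aniso}
If $x\in S$ has prime order $r$ and lies in no proper parabolic subgroup, then there is an even triangle on $x$.
\end{prop}

\begin{proof}
By Lemma \ref{l:parity} we may assume that $x$ is rational. By Lemma \ref{l:reg}, either $r=h+1$, or $S=\PSL_r^\e(q)$ and $x$ has characteristic polynomial $X^r-1$. In either case $r\ge5$ and the $S$-class of $x$ is determined.

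If $S$ is classical, then $x$ is an $r$-cycle in a subgroup $A_r$ acting on its permutation module or deleted permutation module, possibly with a trivial summand added. Let $x=(0\,1\cdots r-1)$. The points $0,2,4$ have the same cyclic order under $x$ and $x^2$. So $y=xg$ and $xy=x^2g$ are both $r$-cycles, for $g$ equal to $(0\,2\,4)$ or its inverse. The group $\la x,y\ra$ has even order, since a group of odd order and degree $r$ has a normal Sylow $r$-subgroup.

If $S$ is $G_2(q)$ or ${}^3D_4(q)$, $E_7(q)$, or $E_8(q)$, then $r$ is $7$, $19$ or $31$ respectively. We may take $x$ in a subgroup $\SL_3(2)$, $3.{}^2E_6(2)$ or $\SL_5(2)\times\SL_5(2)$. There $x$ is regular and not rational, so Lemma \ref{l:parity} applies.

In the remaining cases $r=13$, and we may take $x\in\PSL_2(25)<{}^2F_4(2)'$. By \cite{Macbeath}, the traces of $x$, $y$ and $xy$ can be prescribed arbitrarily in $\SL_2(25)$. So there are non-commuting $x,y$ with $x,y,xy$ of order $13$, and they generate $\PSL_2(25)$.
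\end{proof}

\section{Stabilizers that meet the socle in a group of even order}\label{s:even}

We begin the proof of the ``only if'' part of Theorem \ref{t:main}. Call the subgroups in (i)--(vi) \emph{listed}. Until the end of \S\ref{s:dih}, let $H$ be a counterexample of least order, and let $G$ act on the cosets of $H$.

By Lemma \ref{l:helly}, the action on the cosets of any closed subgroup is binary. So every closed subgroup is trivial, listed, or conjugate to $H$. Call $x$ \emph{generic} if $\cl(x)$ is conjugate to $H$. If $x\in H$ is generic, then $C_G(x)$ normalizes $H$. Note that $S$ does not normalize $H$. If a group of type (v) or (vi) is closed, then so are its subgroups of order $2$.

If $S$ is the Tits group, then all elements of prime order lie in $S$ and nothing is listed. So by \eqref{e:med}, a triangle of non-trivial elements from conjugates of $H$ lies in a single conjugate. By Theorem \ref{t:comp}, $|H|$ is odd. But an element of order $3$, $5$ or $13$ lies in a subgroup $A_4$, $A_5$ or $\PSL_2(25)$, where there is an even triangle on it. So this case does not arise.

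\subsection{Four-groups}
Call an involution of $S$ \emph{small} if it lies in a subgroup of type (ii), and \emph{large} otherwise. No listed group contains a large involution, so the large involutions in $H$ are generic.

\begin{lem}\label{l:four}
Let $(t_1,t_2,t_3)$ be a triangle of generic involutions of $S$ whose closures $X,Y,Z$ are not all equal, and put $E=\la t_1,t_2\ra$. Then the medians $a,b,c$ are commuting involutions, and one of the following holds.
\begin{itemize}
\item[{\rm (a)}] $c$ has graph type, $X\cap Y$ has type {\rm (i)} or {\rm (v)}, and $E$ lies in the centre of no unipotent radical.
\item[{\rm (b)}] $a,b,c$ are small, and the root subgroups containing them are closed.
\end{itemize}
\end{lem}

\begin{proof}
The groups $X,Y,Z$ are distinct and are normalized by $C_G(E)$. Put $K=X\cap Y\cap Z$. Since $t_1=ac$, the element $a$ normalizes $X\cap Y$ and $c$ normalizes $X\cap Z$. So $a$ and $c$ normalize $K$ and commute modulo $K$. From $(ac)^2=1$ we get $a^2,c^2\in K$, while $c\notin K$. A non-trivial closed subgroup of a listed group has odd index in its normalizer there. Hence $K=1$, and by symmetry $a,b,c$ are commuting involutions. If they lie in $S$, then (b) holds.

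Otherwise $X\cap Y$ has type (i) or (v), so it meets $S$ in a group of odd order. Thus $c$ centralizes every $c$-invariant $2$-subgroup of $C_S(E)$. This applies to the centre of an $\la E,c\ra$-invariant Sylow $2$-subgroup of $S$, so $c$ has graph type by (F3). If $E\le Z(Q)$ for a radical $Q$, then $Q$ normalizes $X\cap Y$ and fixes one of its involutions. This contradicts (F1).
\end{proof}

Suppose that the $t_i$ are large and $a,b,c$ are transvections. Then the centres of $a$ and $c$ are distinct and lie in $[V,t_1]\cap[V,t_3]$ and $[V,t_1]\cap[V,t_2]$ respectively. Therefore:
\begin{equation}\label{e:pencil}
\parbox{0.85\textwidth}{if large $t_1,t_2\in Q_v$ lie over independent vectors, then $a,b,c$ are not all transvections.}
\end{equation}

\begin{lem}\label{l:noa}
Case {\rm (a)} does not occur if $S=\PSL_n^\e(q)$ with $n\ne4$. Nor does it occur if $S=E_6^\e(q)$ and $E$ lies in a subsystem subgroup $A$ of type $A_5^\e$.
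\end{lem}

\begin{proof}
In these groups $X\cap Y=\la c\ra$, so $c$ centralizes $C_S(E)$. In $\PSL_3(q)$ every four-group lies in an abelian radical. Let $n\ge5$. Then $E$ has fixed spaces of dimension at least $2$ on $V$ and on $V^*$. Choose $0\ne v\in C_V(E)\cap[V,E]$.

If $\e=+$, then $C_S(E)$ contains transvections with centre $v$ and different axes, and a correlation cannot centralize both. If $\e=-$, then $v$ is singular. For $w\in C_V(E)\setminus\la v\ra$, the group $C_S(E)$ contains all elements of $Q_v$ lying over multiples of $w$. But $c$ acts semilinearly on $Q_v/T_v$, so it fixes no $\F_{q^2}$-line pointwise.

In $E_6^\e(q)$, the element $c$ centralizes the subgroup $\SL_2(q)$ commuting with $A$. So it induces a graph automorphism of $A$, and the case $n=6$ applies.
\end{proof}

\begin{lem}\label{l:long}
If $S$ is $E_6^\e(q)$, or is orthogonal and not $\PSU_4(q)$, then $H$ contains no long root element.
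\end{lem}

\begin{proof}
Suppose that $1\ne t\in H\cap U_{\alpha_0}$. Let $\alpha$ be a simple root of the relative root system that is not orthogonal to $\alpha_0$, and let $1\ne t'\in U_{\alpha_0-\alpha}$. The group $\la t,t'\ra$ consists of long root elements and lies in the centre of the radical of the minimal parabolic subgroup belonging to $\alpha$. So $t'\in H$ by Lemma \ref{l:four}. The centralizers of $t$ and of these elements $t'$ contain all root subgroups $U_{\pm\beta}$ with $\beta$ simple. Hence $S$ normalizes $H$, a contradiction.
\end{proof}

\subsection{Large involutions}

\begin{prop}\label{p:large}
$H$ contains no large involution.
\end{prop}

\begin{proof}
Suppose that $t\in H$ is large. By Theorem \ref{t:comp} and the remark after it, we may choose $t$ so that there is a triangle $(t,t_2,t_3)$ in $t^S$ with $t_2\notin H$. By Lemmas \ref{l:four} and \ref{l:noa}, $S$ is $E_6^\e(q)$, orthogonal, symplectic or unitary.

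\medskip\noindent\textbf{Case $S=E_6^\e(q)$.} Every involution lies in a subgroup $A$ of type $A_5^\e$. By Lemma \ref{l:noa}, $H$ contains the component group of $t$ in $A$. This contains a long root element by Theorem \ref{t:comp}, contrary to Lemma \ref{l:long}.

\medskip\noindent\textbf{Case $S$ orthogonal, $S\neq\PSU_4(q)$.} Lemma \ref{l:four} gives an outer involution $c\in C_H(t)$, and we may choose $V$ so that $c\in\Or(V)$. We claim that $H$ contains a Siegel element, that is, an involution of rank $2$. Suppose not. Then $W=[V,t]$ has even dimension at least $4$. Its singular vectors form a subspace $W_0$ of codimension at most $1$.

The element $c$ fixes two independent vectors $e\in W_0$. For $w\in W^\perp$, the element $\rho_{e,w}$ centralizes $t$, so $H$ contains $[\rho_{e,w},c]=\rho_{e,w+wc}$. Hence $w+wc\in\la e\ra$ for both choices of $e$, and so $[V,c]\le W$. As $c\notin S$, the space $[V,c]$ has odd dimension and contains a non-singular vector $w_1$.

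Let $\chi(u+ut,w)=B(u,w)$ be the Wall form of $t$ on $W$. It is symmetric and non-degenerate, and $\chi(w,w)$ is the quadratic form. It is alternating on the odd-dimensional space $W_0$, so $W_0$ contains its own $\chi$-orthogonal complement. The vectors $w\in W_0$ with $\chi(w_1,w)\ne0$ therefore span $W_0$, and one of them lies outside $[V,c]$.

For this $w$, the map $u\mapsto u+\chi(u,w)w$ preserves $\chi$. By Witt's lemma it extends to an element $g\in C_{\Or(V)}(t)$, and multiplying by $c$ if necessary we may take $g\in S$. Now $g$ moves $[V,c]$. Identify the pointwise stabilizer of $W^\perp$ with a group of symmetric tensors on $W$. As $g$ is a transvection on $W$, the element $[c,g]\in H\cap S$ has rank $2$. This proves the claim.

So $H$ contains some $\rho_{e,w}$, and $w$ is non-singular by Lemma \ref{l:long}. Since $Q_e$ is abelian, Lemmas \ref{l:orth} and \ref{l:four} put $\rho_{e,w'}$ and $\rho_{e,w'+s}$ in $H$. Their product is a long root element, a contradiction.

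\medskip\noindent\textbf{Case $S=\Sp_{2n}(q)$.} Only case (b) of Lemma \ref{l:four} occurs, so $t$ has rank $2$ and lies in some $Q_v$. The group $Q_v$ is a quadratic space of dimension $2n-1$ with radical $T_v$, and its singular vectors are the short root elements.

Let $n\ge3$. If $t$ is non-singular, choose $t'\in Q_v$ spanning an anisotropic plane with $t$ and such that $tt'$ is non-singular. Choose a singular $s\neq1$ orthogonal to this plane. By \eqref{e:pencil}, $H$ contains $t'$ and $t's$. So we may assume that $t$ is a short root element. By \eqref{e:pencil}, $H$ then contains every short root element whose plane spans a totally isotropic $3$-space with $[V,t]$. This relation connects all totally isotropic planes, so $S\le H$.

Let $n=2$, so $q\ge4$. The element $t$ is central in a unique Sylow $2$-subgroup, corresponding to a flag $(v,W)$. If the short root subgroups are closed, then Lemma \ref{l:atom} puts those in $Q_v$ inside $H$. If they are not, then by \eqref{e:pencil} $H$ contains all $t'\in Q_v$, over vectors independent of that of $t$, for which $t'$ and $tt'$ are large. Either way $Q_v\le H$. By the graph symmetry, $H$ also contains the radical belonging to $W$. These two radicals contain large involutions for all flags adjacent to $(v,W)$, so again $S\le H$.

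\medskip\noindent\textbf{Case $S=\PSU_n(q)$.} Suppose first that case (a) occurs for some triangle of large involutions. Then $n=4$ and $q\ge4$. In the orthogonal module we may take $t=\rho_{e,w}$, centralized by an outer involution $c\in H$. If the transvection groups are closed, then Lemma \ref{l:atom} gives $Q_e\le H$. If they are not, then Lemma \ref{l:four} gives the same conclusion.

The centralizers of the large involutions of $Q_e$ generate $P=Q_e.\Omega_4^-(q)$, so $P$ normalizes $H$. As $c$ acts non-trivially on $P/Q_e$, we get $P\le H$. But $P$ contains a large involution belonging to another singular point. So a second such subgroup normalizes $H$, and hence $S$ does.

Thus (a) never occurs, and $t$ has rank $2$. So $t\in Q_v$ for some $v$, and $t$ lies over a singular vector $w$. By \eqref{e:pencil}, $H$ contains every $t'\in Q_v$ lying over a singular vector $w'$ that is independent of $w$ and has $B(w,w')\in\F_q$. In particular $T_v\le H$. Moreover, for each singular $v'\in v^\perp\setminus\la v,w\ra$, one of these elements $t'$ lies in $Q_{v'}$. The collinearity graph on singular points is connected, so $H$ contains all transvections, a contradiction.
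\end{proof}

\subsection{Small involutions}

\begin{prop}\label{p:small}
$H\cap S$ has odd order.
\end{prop}

\begin{proof}
Suppose not. In $\Sp_4(q)$, the product of commuting long and short root elements is large. So, after applying a graph automorphism if necessary, all involutions in $H\cap S$ are transvections. Let $\Sigma$ be the set of their centres. By Proposition \ref{p:large}, distinct points of $\Sigma$ are not orthogonal.

Fix $\la v\ra\in\Sigma$ and $t\in H\cap T_v^\#$. If $t$ is not generic, then $\cl(t)=T_v$. If $t$ is generic, then Lemma \ref{l:four} applies to the triangles in $T_v$. Either way $T_v\le H$.

If $S=\Sp_{2n}(2)$ and $|\Sigma|>1$, then $\Sigma$ is a line, since every point off a line is orthogonal to one of its points. In this case let $J\trianglelefteq H$ be the corresponding group of type (vi). In all other cases put $J=T_v$. Every listed subgroup of $H$ containing $T_v$ lies in $J$, so \eqref{e:med} gives:
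\begin{equation}\label{e:C}
\parbox{0.85\textwidth}{if $x\in H\setminus J$, and $y$ and $xy$ lie in conjugates of $H$ containing $T_v$, then $y\in H$.}
\end{equation}

\emph{Step 1: $H\cap Q_v=T_v$, and $N_H(T_v)$ is a $2$-group.} An element of $H\cap Q_v$ outside $T_v$ is not an involution. So $S$ is unitary and the element lies over a non-singular vector. Then Lemma \ref{l:orth} and \eqref{e:C} give an element of $H$ over a singular vector, and this is a large involution.

If $x\in N_H(T_v)^\#$ has odd order, then \eqref{e:ab}, applied modulo $T_v$, and \eqref{e:C} give $[Q_v,x]\le H\cap Q_v=T_v$. This is impossible, as $Q_v/T_v$ is self-centralizing in $N_G(T_v)/T_v$.

\emph{Step 2: $|\Sigma|=1$.} Otherwise $H$ contains a subgroup $K\cong\SL_2(q)$ generated by two transvection groups, and Step 1 forces $q=2$. If $S$ is symplectic, then $H=J\times C_H(J)$. Here $C_H(J)$ is a $2$-group without involutions, so $H$ is listed.

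If $S$ is unitary, let $x=\mathrm{diag}(\omega,\omega^2,1,\dots,1)\in K$ and $y=\mathrm{diag}(\omega^2,1,\omega,1,\dots,1)$, where $\omega$ has order $3$. The elements $x,y,xy$ are conjugate and generic. By Step 1, no element of $H\setminus K$ of order $3$ normalizes $K$, and so $y\notin H$. The medians $a,c$ lie in listed groups of order $2$ or $3$ that are normalized by $x$, so they commute with $x=ac$. They are therefore homologies normalizing $K$, a contradiction.

\emph{Step 3.} Now $H$ is a $2$-group normalizing $T_v$. If $T_v$ is not closed, then $Q_v$ normalizes $H$, so $[Q_v,H]\le T_v$ and $H=T_v$. Hence $T_v$ is an atom, and by Lemma \ref{l:atom},
\begin{equation}\label{e:D}
ya\text{ is not conjugate to }y\qquad(y\in H,\ a\in T_w^\#,\ \la w\ra\ne\la v\ra).
\end{equation}
It remains to show that there is no $y\in H\setminus T_v$ with $y^2\in T_v$.

Let $S$ be symplectic. No element of $S$ squares to a transvection, so $y$ acts as a field automorphism on $T_v$. Multiplying by an element of $T_v$, we may assume that $y^2=1$. Then $y$ acts non-trivially on other groups $T_w$, contrary to \eqref{e:D}.

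Let $S$ be unitary, and suppose first that $y\notin S$. Lift $y$ to a semilinear isometry of $2$-power order. The form $\beta(u,u')=B(u,u'y)$ is bilinear, and $\beta(u,u')+\beta(u',u)=\beta(u+uy^2,u')$. The left side is alternating and so cannot have rank $1$. Thus $y^2=1$.

There are two classes of such involutions, according as the quadratic form $B(u,uy)$ is zero or not. For a singular point $\la w\ra$ fixed by $y$, multiplying $y$ by an element of $T_w^\#$ adds a non-zero multiple of $B(u,w)^2$ to this form. So we may assume that the form is non-zero. Since $y$ fixes at least seven singular points, \eqref{e:D} fails. In particular, $H$ contains no outer involution.

Finally let $y\in S$. Then $y$ is the orthogonal sum of a Jordan block $J_3$ and an involution $y_2$, of rank $k$ say, and $k\ge1$ by Step 1. If $q>2$ or $k\ge2$, then $y_2a$ has rank $k$ for some transvection $a$ with centre in $[V,y_2]$. This contradicts \eqref{e:D}.

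So $q=2$ and $k=1$. Take a totally singular plane $\la e_1,e_2\ra$ and a non-singular vector $d$ orthogonal to it, and put $e_3=e_1+e_2$. Let $A\cong2^4$ be the centre of the radical belonging to this plane, and let $u_i\in Q_{e_i}$ lie over $d$. Then $u_1u_2\in u_3A$, and every element of $u_iA$ has its square in $T_{e_i}^\#$. Such an element is conjugate to $y$ exactly when it lies outside $u_i(A\cap Q_{e_i})$.

The three subgroups $A\cap Q_{e_i}$ are distinct and have index $2$ in $A$. So there is a triangle of conjugates $y_i\in u_iA$ of $y$. Their closures have different centres and contain no outer involutions, so they meet trivially. This contradicts \eqref{e:med}.
\end{proof}

\section{Stabilizers that meet the socle in a group of odd order}\label{s:odd}

By Proposition \ref{p:small} and (F2), $H\cap\hS$ has odd order. The non-trivial proper closed subgroups of $H$ have type (i), (iii), (iv) or (v).

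\begin{lem}\label{l:sylow}
A Sylow $2$-subgroup of $H$ has order at most $2$.
\end{lem}

\begin{proof}
Suppose that $H$ contains a four-group $E$. It has one involution of graph type and two of field type. By Lemma \ref{l:atom}, one of them, say $c$, is generic. Then $E$ centralizes every $E$-invariant $2$-subgroup of $C_S(c)$. If $c$ has graph type, this includes the centre of a Sylow $2$-subgroup of $S$, contrary to (F3). If $c$ has field type, then $E$ induces a graph automorphism of $C_S(c)$ that centralizes a Sylow $2$-subgroup, which is again impossible.

Suppose that $y\in H$ has order $4$, and put $c=y^2$. There is a $y$-invariant elementary abelian $2$-subgroup $A\le S$ on which $(y-1)^3\ne0$. If $c$ has field type, take the centre of a Sylow $2$-subgroup. Otherwise $S$ is twisted of type $A_n$, $D_n$ or $E_6$, and we take the centre of a radical that is an orthogonal module of dimension $4$, $2n-2$ or $8$. There $c$ acts linearly and non-trivially, and $y$ acts semilinearly on the image of $c-1$.

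Choose $v\in A$ with $u=v(y-1)^3\ne0$, and put $t=v(y-1)^2$. Then $t$ centralizes $c$, and $y\cdot y^t=cu$ is conjugate to $c$. If $c$ is generic, then $y^t\in H$. If not, then Lemma \ref{l:atom} puts $cu$ in $H$ or $H^t$. In each case a conjugate of $H$ contains the involution $u\in S$, a contradiction.
\end{proof}

Thus $H=O$ or $H=O\rtimes\la c\ra$, where $O$ has odd order and $c$ is an involution. No element of $O^\#$ is centralized by one involution of $H$ and inverted by another. Also $O\ne1$, as $H$ is not listed.

\begin{lem}\label{l:special}
The special elements of $H$ commute, and none is generic. No involution of $H$ fixes the centre of a homology in $H$.
\end{lem}

\begin{proof}
A special element has a quadratic minimal polynomial on the natural module, which for $G_2(q)$ has dimension $6$. A group generated by two such elements has absolutely irreducible constituents of degree at most $2$. If its order is odd, it is therefore abelian. Commuting homologies have equal or orthogonal centres. Commuting special elements of $G_2(q)$ generate the same group, as one sees in $\SU_3(q)$.

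Let $x\in H$ be special and generic. The quasisimple group $K=C_S(x)'$, which is $\SU_{n-1}(q)$ or $\SU_3(q)$, normalizes $H$. If $H$ contained a homology with centre orthogonal to that of $x$, then its $K$-conjugates would not all commute. So $H$ normalizes $K$. Now $[K,H]$ is a normal subgroup of $K$ of odd order, so $H$ centralizes $K$. Then $H$ has type (iii) or (iv), a contradiction.

A semilinear involution that fixes one non-singular point also fixes a second one, not orthogonal to the first, and it inverts the homologies with that centre. By Lemma \ref{l:atom}, $H$ would then contain non-commuting homologies.
\end{proof}

\begin{lem}\label{l:OW}
If $H$ has a closed subgroup $\Or(W)$ of type {\rm (v)}, then $\Or(W)$ is normal in $H$ and contains all proper closed subgroups of $H$.
\end{lem}

\begin{proof}
Every point outside $W$ is orthogonal to a point of $W$, and $H$ contains no four-group. So all reflections in $H$ lie in $\Or(W)$, and by Lemma \ref{l:sylow} so do all involutions of $H$. It remains to exclude a closed subgroup of type (iii) when $S=\PSU_4(q)$. There $\Omega(W)$ consists of the elements $\mathrm{diag}(\lambda,\lambda,1,1)$ with $\lambda^{q+1}=1$. One of these would be a product of two homologies from conjugates of that closed subgroup. By Lemma \ref{l:helly}, $\Or(W)$ would contain a homology, which it does not.
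\end{proof}

\begin{lem}\label{l:key}
Let $(x,y,z)$ be a triangle of generic elements of odd order, with $x\in H$ and $y\notin H$. Then either $x$ commutes with $y$ and is a product of two special elements, or $H$ has no closed subgroup of type {\rm (v)} and a non-generic involution of $H$ inverts both $x$ and $y$.
\end{lem}

\begin{proof}
The medians are not generic, but $x=ac$ is. So there is no closed subgroup of type (v), by Lemma \ref{l:OW}. Since $x,y,z$ have odd order, the medians are all involutions or all special. In the first case $c$ inverts $x$ and $y$. In the second the medians commute, by Lemma \ref{l:special}.
\end{proof}

In particular, the second alternative holds for an even triangle on a generic element $x\in O$.

\begin{prop}\label{p:dih}
We have $H=O\rtimes\la c\ra$, where $O$ is abelian and is inverted by $c$. Every element of $O^\#$ is generic, and $\la c\ra$ is closed.
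\end{prop}

\begin{proof}
If homologies $\rho,\rho'\in H$ have distinct centres, then $\rho\rho'$ is generic and not regular. By Proposition \ref{p:par} and Lemma \ref{l:key}, it is inverted by an involution of $H$. If $H$ contains an involution $c$ and a homology $\rho$, then this applies to $\rho\rho^c$, which $c$ centralizes, and we have a contradiction. Also, $G_2(q)$ has no outer involution when $f$ is odd. So if $H$ contains special elements, then $H=O$ and they lie in a single subgroup of type (iii) or (iv).

It follows that the non-generic elements of $O$ form a normal subgroup $R\ne O$. Either $R=1$; or $R$ has type (iii) or (iv) and $H=O$; or $R=\Omega(W)$ as in Lemma \ref{l:OW}.

Let $O_1$ be a subgroup with $R<O_1\le O$. We claim that the second alternative of Lemma \ref{l:key} holds for some $x\in O_1\setminus R$. Choose $x\in O_1\setminus R$ of order $r^k$, with $r$ prime, $x^r\in R$ and $k$ as small as possible.

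Suppose that $x\notin\hS$. If $k=1$, use Proposition \ref{p:par}. If $k>1$, then $x$ induces a field automorphism of order $r$ on $O^{2'}(C_S(R))$, and \eqref{e:ab} gives an even triangle. If $x\in\hS$ lies in a proper parabolic subgroup, use Proposition \ref{p:par} again. So assume that $x\in\hS$ lies in none.

Let $k>1$. If $R=\Omega(W)$, then $R$ is a direct factor of $O\cap\hS$, contrary to the choice of $k$. If $R$ has type (iv), then $x\in\SU_3(q)$ has a non-trivial scalar cube, so $x$ is not regular. Thus $x^r$ is a homology, and the eigenvalues of $x$ on its axis are distinct and have equal $r$th powers. Hence $n-1\le r$.

If $x\in S$, apply Lemma \ref{l:parity} with $s=x^{-1}$; this is valid because a homology is not real. If $x\notin S$, then $r$ divides $n$, so $n=r$ and $x^r\in S$. Take $s=x^{1+r^{k-1}}$. It has the same $r-1$ eigenvalues on the axis as $x$, and a different eigenvalue on the centre. So $s$ is not conjugate to $x$, even modulo scalars, and Lemma \ref{l:parity} applies.

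Let $k=1$. By Proposition \ref{p:aniso} we may assume that $x\notin S$. Then Lemma \ref{l:reg} gives $S=\PSL_r^\e(q)$ with $r\mid q-\e$. We may take $x$ to be a monomial matrix, acting as an $r$-cycle on the diagonal torus $T$. As $x$ is regular, it is not a product of two special elements. So if the claim fails, then \eqref{e:ab} and Lemma \ref{l:key} give $[T,x]=T\cap S\le H$. The centralizers of the generic non-regular elements of $T\cap S$ generate $S$; here $q\ge4$, and $q\ge16$ if $r=3$. This contradiction proves the claim.

Taking $O_1=O$, we see that $R=1$ and that $H$ contains a non-generic involution $c$. If $C_O(c)\ne1$, then taking $O_1=C_O(c)$ gives an element centralized by $c$ and inverted by an involution, which is impossible. So $c$ acts without fixed points and inverts $O$.
\end{proof}

\section{The dihedral case}\label{s:dih}

Let $H=O\rtimes\la c\ra$ be as in Proposition \ref{p:dih}, and put $m=|O|$. Lemma \ref{l:key} now reads:
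\begin{equation}\label{e:inv}
\parbox{0.85\textwidth}{if $x\in O^\#$, and $y$ and $xy$ lie in conjugates of $O^\#$, then some involution of $H$ inverts both $x$ and $y$.}
\end{equation}
For $x\in O^\#$ we have $[C_G(x),H]\le H$. So $O$ contains every element of odd order in $C_G(x)$ that is inverted by $c$, and $c$ centralizes every $c$-invariant $2$-subgroup of $C_S(x)$.

\subsection{The structure of $O$}

\begin{lem}\label{l:cent}
If $1\ne x\in O\cap\hS$, then $H$ centralizes $L(x)=O^{2'}(C_S(x))$. If $c$ has field type, then $L(x)=1$.
\end{lem}

\begin{proof}
The element $c$ centralizes a Sylow $2$-subgroup of $L=L(x)$. If $c$ has field type, this forces $L=1$. Let $c$ have graph type. Then $[L,H]$ lies in $O\cap L$, which is an abelian normal subgroup of $L$ of odd order. If it is central in $L$, then $H$ centralizes $L=O^{2'}(L)$.

If it is not central, then it contains an element $x'$ of order $3$ in a long root subgroup $\SL_2(2)$. The root system of $L(x')$ is $\alpha_0^\perp$, and $c$ induces a non-trivial graph automorphism on it, since $\PSL_3(2)$ and $\PSL_4^\pm(2)$ are excluded. So $c$ centralizes no Sylow $2$-subgroup of $L(x')$, a contradiction.
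\end{proof}

\begin{lem}\label{l:cyc}
$O$ is a cyclic subgroup of $\hS$.
\end{lem}

\begin{proof}
Suppose that $E\cong C_r\times C_r$ lies in $O\cap\hS$. If $E$ normalized a radical $Q\ne1$, then $Q$ would be generated by the groups $C_Q(y)\le L(y)$ with $y\in E^\#$. So $E$ would centralize $Q$, contrary to (F1). Hence, by Lemma \ref{l:cent}, all elements of $E^\#$ are regular, and so $E$ lies in no torus.

By Lemma \ref{l:reg}, $S=\PSL_r^\e(q)$ with $r\mid q-\e$, and $E=\la x,y\ra$, where $y$ acts as an $r$-cycle on the torus $T$ of $\hS$ containing $x$. Now $[T\cap S,y]\le O\cap T\le C_T(y)=\la x\ra$, so $|T|\le r^3$. But $|T|$ is $(q-\e)^{r-1}$ or $(q^r-\e)/(q-\e)$, and this exceeds $r^3$ as $S\ne\PSL_3(4)$. Thus $O\cap\hS$ is cyclic.

If $O\not\le\hS$, then by (F2) $S=\Omega_8^+(q)$ and $O$ contains a $3$-element $x$ inducing triality. This element normalizes a subgroup $A\cong3^4$ of a torus $(q\pm1)^4$. It acts on $A$ as a non-trivial unipotent element of $\Or_4^+(3)$, so $[A,x]$ is not cyclic.

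Take $1\ne d\in C_{[A,x]}(x)$. By \eqref{e:ab} and \eqref{e:inv}, some involution of $H$ inverts $x$ and $xd$. It therefore inverts $d$, and so $d\in O$. Then $A\le C_S(d)$ normalizes $H$, and $[A,x]\le O\cap S$, a contradiction.
\end{proof}

Write $O=\la x\ra$. By Lemma \ref{l:cent}, $L=L(y)$ is the same group for all $y\in O^\#$. So for a maximal torus containing $x$, \emph{every root is trivial or injective on $O$}.

\begin{lem}\label{l:V}
Let $Y\ne1$ be an $O$-invariant $2$-subgroup of $S$ with $C_Y(x)=1$. Then $Y$ is $H$-invariant, elementary abelian and irreducible under $O$, and $|Y|=(m-1)^2$.
\end{lem}

\begin{proof}
If $u\in Y$ centralizes an element of $O^\#$, then $[u,x]\in H\cap Y=1$. So $O$ acts semiregularly on $Y^\#$.

Let $u\in Y^\#$. Since $x^2Y=(x^2)^Y$, some involution $c'\in H$ inverts $x$ and $x^u$, by \eqref{e:inv}. It normalizes $O_2(\la x,x^u\ra)$, which contains $u$, and hence it centralizes $u$. So $Y$ is $H$-invariant, and the $m$ sets $C_Y(c')^\#$ partition $Y^\#$. Thus $|Y|-1=m(|C_Y(c)|-1)$.

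Every $H$-chief factor of $Y$ is a free $\la c\ra$-module. So $|C_Y(c)|\le|Y|^{1/2}$, with equality if $Y$ is irreducible. Therefore $|Y|\le(m-1)^2$, with equality for an irreducible subgroup of $Y$. The lemma follows.
\end{proof}

\begin{lem}\label{l:heis}
Suppose that $L$ contains a long root subgroup $U_0$. Let $M$ be as in Lemma \ref{l:form}, and let $\dim_{\F_q}[M,x]=2s$. Then $m\ge q^{s-1}$.
\end{lem}

\begin{proof}
The form $\varphi$ has at least $(q^s+1)(q^{s-1}-1)$ non-zero zeros. By \eqref{e:inv}, each is fixed by an involution of $H$. Each involution fixes $q^s-1$ non-zero vectors of $[M,x]$. So $m>q^{s-1}-1$.
\end{proof}

\subsection{Orthogonal groups with a graph automorphism}

\begin{lem}\label{l:D}
If $c$ has graph type, then $S$ is not orthogonal.
\end{lem}

\begin{proof}
Suppose that it is, and choose $V$ with $c\in\Or(V)$. Write $V=V_0\perp V_1\perp\dots\perp V_k$, where $V_0=C_V(x)$ and each other $V_i$ belongs to a Galois orbit of pairs of eigenvalues $\mu^{\pm1}$. On $V_i$ the centralizer of $x$ is some $\mathrm{GU}_d(q^j)$ or $\mathrm{GL}_d(q^j)$. Its centre $Z_i\ne1$ is inverted by $c$, and so lies in $O$.

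If $k\ge2$, then $Z_2$ centralizes $O^{2'}(\Omega(V_1^\perp))$, which forces $\dim V_1^\perp=2$. By symmetry $\dim V=4$, which is false. So $k=1$ and $O=Z_1$.

If $e\in V_0$ is singular, then Lemma \ref{l:V} applies to $\{\rho_{e,w}:w\in V_1\}$. It shows that $c$ fixes $\la e\ra$ and that $V_1$ is irreducible. If $V_0$ is an anisotropic plane, then $c$ cannot invert $\Omega(V_0)$, as this group is not in $O$. In all cases, then, $c$ is trivial on $V_0$. So its rank is $dj$, and this is odd.

Also $c$ centralizes $\SU_d(q^j)$ or $\SL_d(q^j)$ while swapping the natural module with its dual. Hence $d\le2$, and so $d=1$.

Suppose that $j\ge3$. In the linear case $V_1=E\oplus E^*$, and the Siegel elements supported on $E$ generate a group that is not $c$-invariant, contrary to Lemma \ref{l:V}. In the unitary case the subgroup of order $q+1$ in $O$ centralizes $\SU_j(q)$, contrary to Lemma \ref{l:cent}. So $j=1$. Then $V_0$ contains singular vectors, so $W=V_1$ is anisotropic and $H=\Or(W)$.

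As $H$ is not listed, $S=\Omega_8^+(q)$ and $G$ contains a triality. In a torus $(q+1)^4$, evaluate the cocharacters
\[
(0,0,0,1),\qquad \tfrac12(1,1,1,-1),\qquad \tfrac12(1,1,1,1)
\]
at an element of order $q+1$. This gives a triangle lying in conjugates of $H$ that belong to the three different natural modules. These conjugates meet trivially, contrary to \eqref{e:med}.
\end{proof}

\subsection{Parabolic subgroups}
Put $\bC=C_\bG(x)^\circ$, and let $\bT$ be a maximally split $F$-stable maximal torus of $\bC$.

Suppose that $c$ has graph type, so that $S$ is $\PSL_n^\e(q)$ with $n\ne4$, or $E_6^\e(q)$. Since $c$ centralizes $L$, it centralizes $\bC'$ and normalizes $\bT$. It acts on the roots as $-w$, where $w$ is an element of the Weyl group with $w^2=1$ that centralizes $x$. The group $C_\bG(x)/\bC$ has odd order, so $w$ is in the Weyl group of $\bC$. Hence $c$ inverts $Z(\bC)^\circ$, and the roots of $\bC$ are exactly the roots negated by $w$. So $\bC'$ has type $kA_1$, with $k\le3$ in $E_6$, or has type $D_4$ in $E_6$.

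\begin{lem}\label{l:nopar}
The element $x$ lies in no proper parabolic subgroup of $\hS$.
\end{lem}

\begin{proof}
Suppose first that $x$ is regular and lies in a parabolic subgroup with radical $Q\ne1$. By Lemma \ref{l:V}, $Q$ is abelian, $c$-invariant and irreducible under $O$. So $Q$ may be identified with a field of order $(m-1)^2$, on which $c$ acts as the involutory automorphism and $O$ acts as the elements of norm $1$.

If $c$ has field type, then it is non-trivial on the scalars $\F_q$. So some element of $O^\#$ is scalar on $Q$, and hence centralizes a Levi subgroup. This contradicts $L=1$, as $S$ has rank at least $2$. If $c$ has graph type, then $S=\PSL_n^\e(q)$ with $n\ge6$ even, and $Q$ has $(n/2)^2$ roots. These must form a single $F$-orbit, but such an orbit has length at most $n$.

So $x$ is not regular, and $c$ has graph type. For $\bC'$ of type $kA_1$, grade the roots by the sum of the positive coroots of $\bC$. The root subgroups of level at least $2$ generate an abelian group. By Lemma \ref{l:V}, the roots of level at least $2$ outside $\bC$, if there are any, form a single $F$-orbit. If this orbit has length $2j$, then $m=q^j+1$.

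\medskip\noindent\textbf{Case $S=\PSL_n^\e(q)$.} The roots in question correspond to the $k^2-k$ ordered pairs of double eigenvalues of $x$.

Let $\e=+$. If $n>2k$, then level $1$ splits into two $F$-stable abelian halves that $c$ swaps, contrary to Lemma \ref{l:V}. If $n=2k$, then a single orbit forces $k=2$, and so $n=4$.

Let $\e=-$. Then $F$ acts on pairs by $(i,j)\mapsto(j\pi,i\pi)$ for some permutation $\pi$, and a single orbit forces $k\le3$. If $k=3$, then $\pi$ is a $3$-cycle and $m=q^3+1$. For a root $\beta$ of the orbit, the values of $\beta,F^2\beta,F^4\beta$ at $x$ have product $1$. So $q^3+1$ divides $q^4+q^2+1$, which is false.

If $k\le2$, then $\pi=1$, and Lemma \ref{l:heis} gives $m\ge q^{s-1}$ with $s=n-2\ge3$. This excludes $k=2$, where $m=q+1$. So $k=1$, and $O$ acts semiregularly on a unitary $s$-space.

If this space has a non-zero totally singular invariant subspace, then Lemma \ref{l:V}, applied to the corresponding elements of $Q_v$, gives $m\le q^{\lfloor s/2\rfloor}+1$. The same bound holds if the space is an orthogonal sum of several irreducible summands. If it is irreducible, then $m$ divides $q^s+1$. Also $O$ contains no scalars, as $k=1$ for all its elements, so $m\le(q^s+1)/(q+1)$. Each of these bounds is less than $q^{s-1}$.

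\medskip\noindent\textbf{Case $S=E_6^\e(q)$.} For $\bC'$ of type $A_1$ or $D_4$, Lemma \ref{l:heis} applies with $s=10$ or $6$ respectively. But $m$ is at most $(q+1)^5$ or $(q+1)^2$. For type $3A_1$, there are roots outside $\bC$ at both levels $2$ and $3$, so there is more than one orbit.

For type $2A_1$, the orbit consists of six roots, forming three orthogonal pairs, and $m=q^3+1$. For $\beta$ in the orbit, $\beta-F^2\beta$ is a root. It is non-trivial on $O$ but trivial on the subgroup of order $q+1$, a contradiction.
\end{proof}

\subsection{Counting triangles}
It remains to treat the case where $x$ is regular and $\bT$ is anisotropic. Put $T=\bT^F$, $O_0=O\cap S$, $m_0=|O_0|$ and $N=N_S(O_0)$. We shall see below that $m_0>1$. Let $d(S)$ be the least degree of a non-trivial complex character of $S$. Define
\[
\kappa=\frac{|N|}{m_0-1},\qquad
\beta=\max_{1\ne\chi\in\mathrm{Irr}(S)}\ \frac{-1}{(m_0-1)\chi(1)}\sum_{y\in O_0^\#}\chi(y).
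\]

\begin{lem}\label{l:count}
We have $\beta\le1/(m_0-1)$ and $\beta\le\kappa^{1/2}/d(S)$, and
\begin{equation}\label{e:count}
1\le\kappa\beta+\frac{\kappa\,m\,m_0}{|c^S|}.
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $\sum_{y\in O_0}\chi(y)\ge0$. Distinct conjugates of $O_0$ meet trivially, so $\sum_{y\in O_0^\#}|\chi(y)|^2\le|N|$, and this gives the second.

Let $D$ be the union of the $S$-conjugates of $O_0^\#$, so that $|D|=|S|/\kappa$. Put $\lambda_\chi=\sum_{y\in D}\chi(y)/\chi(1)$. Then $\sum\chi(1)^2\lambda_\chi^2=|S||D|$, and $\lambda_\chi\ge-\beta|D|$. So the number of triangles in $D$ is
\[
\frac1{|S|}\sum_\chi\chi(1)^2\lambda_\chi^3\ \ge\ |D|^2\Bigl(\frac1\kappa-\beta\Bigr).
\]

On the other hand, by \eqref{e:inv} each triangle in $D$ has the form $(ac',\,c'az,\,z)$. Here $a$ is one of the $m$ involutions of $\cl(z)$, and $c'$ is an involution in an $S$-conjugate of $H$ containing $a$, with $ac'\in D$. There are at most $|S:N|m_0/|c^S|$ such conjugates, and each supplies $m_0-1$ choices of $c'$. So there are at most $|D|^2mm_0/|c^S|$ triangles in $D$.
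\end{proof}

Write $|N|=e\,|T\cap S|$ and $T^+=C_{T\cap S}(c)$. Then $T\cap S=T^+\times O_0$, and all elements of $O^\#$ are regular. In every case below $N/(T\cap S)$ acts semiregularly on $O_0^\#$. So $e$ divides $m_0-1$, and $\kappa\le(e+1)|T^+|$. Outside type $A$, Lemma \ref{l:reg} gives $e\le h$ and $m=m_0$. The values of $d(S)$ used below are in \cite{Lubeck,TZ}.

\medskip\noindent\textbf{Case: $c$ has graph type.} Here $c$ inverts $\bT$, so $O_0=T\cap S$. For $E_6^\e(q)$ we have $\kappa\le13$, $d(S)>q^{11}/4$, $m\le(q+1)^6$ and $|c^S|\ge|S:F_4(q)|$. So the right side of \eqref{e:count} is less than $1/2$.

For $\PSL_n^\e(q)$, the torus $T\cap S$ contains non-regular elements supported on a proper summand or lying in a subfield, unless it has type $(k)$ with $k=n$, or $\e=-$ and it has type $(k,1)$ with $k=n-1$, where in both cases $k$ is an odd prime. Then $e=k$ and $m_0\ge2k+1$. Using $\beta\le1/(m_0-1)$, we find that $1/\kappa-\beta\ge2/(5k)$ if $k\ge5$, and that $1/\kappa-\beta>0.31$ for $\PSL_3(q)$ with $q\ge8$. However,
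\[
\frac{mm_0}{|c^S|}\le\frac{|T|^2\,|\Sp_{2\lfloor n/2\rfloor}(q)|}{|\hS|},
\]
and this is always smaller. The tightest cases are $\PSL_3(8)$, $\SL_5(2)$ and $\PSU_6(2)$, where it is less than $0.17$, $0.07$ and $0.06$ respectively. So \eqref{e:count} fails.

\medskip\noindent\textbf{Case: $c$ has field type.} Put $q_0=\sqrt q$. The element $c$ acts on the cocharacters of $\bT$ as $q_0w$, with $w$ of finite order. Since $\bT$ is anisotropic, $w$ has no eigenvalue $\pm1$. So $\bG$ has even rank $\ell$.

The group $O_0$ consists of all elements of $T\cap S$ inverted by $c$. It is cyclic and its non-trivial elements are regular. This leaves the possibilities in Table \ref{tbl}. For instance, in types $C_n$ and $D_n$ all cycles of $w$ are negative and of even length, and regularity allows only one cycle. For $F_4(2)$ we have $m=13$ and $T^+=1$, since all prime divisors of $m$ exceed $12$.

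\begin{table}[ht]
\caption{Anisotropic tori, for $c$ of field type}\label{tbl}
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{|l|c|c|c|}
\hline
$S$ & bound for $m$ & bound for $|T^+|$ & $d(S)$\\
\hline
$\PSL_n(q)$, $n$ an odd prime & $\frac{q_0^n\mp1}{q_0\mp1}$ & $\frac{q_0^n\pm1}{(q_0\pm1)(n,q_0\pm1)}$ & $\frac{q^n-q}{q-1}$\\
$\Sp_{2n}(q)$, $n,f$ even & $q_0^n+1$ & $q_0^n+1$ & $\frac{(q^n-1)(q^n-q)}{2(q+1)}$\\
$\Omega^+_{2n}(q)$, $n$ even & $q_0^n+1$ & $q_0^n+1$ & $\frac{(q^n-1)(q^{n-1}+q)}{q^2-1}$\\
$G_2(q)$ & $q\mp q_0+1$ & $q\pm q_0+1$ & $q^3+1$\\
${}^3D_4(q)$ & $q^2-q+1$ & $q^2-q+1$ & $q(q^4-q^2+1)$\\
$F_4(q),E_6(q),E_8(q)$, $f$ even & $(q+q_0+1)^{\ell/2}$ & $(q+q_0+1)^{\ell/2}$ & $>q^{h-1}/4$\\
$\Sp_4(q)$, $f$ odd & $q\mp\sqrt{2q}+1$ & $q\pm\sqrt{2q}+1$ & $q(q-1)^2/2$\\
$F_4(q)$, $f$ odd & $(q_0+1)^4$ & $(q_0+1)^4$ & $>q^{11}/4$\\
\hline
\end{tabular}
\end{table}

In the first row $e=n$ and $m_0>1$. The non-trivial characters that do not vanish on $O_0^\#$ are unipotent characters with values $\pm1$, and characters of degree $\prod_{i<n}(q^i-1)$ with values of modulus at most $n$. So $\beta\le1/d(S)$. In the other rows we use $\beta\le\kappa^{1/2}/d(S)$. For $\Omega_8^+(4)$ we have $e\le4$, since $e$ divides $16$.

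In each case $C_S(c)$ is a subfield subgroup or a twisted subgroup. Substituting shows that \eqref{e:count} fails, except in the three cases below. The closest of the other cases is ${}^3D_4(4)$, where $\kappa\le91$, $d(S)=964$, and the right side is less than $0.91$.

\emph{$S=G_2(4)$ and $m=7$.} Here $\kappa=21$ and $|c^S|=20800$. The element $x$ is rational, $|\chi(x)|\le4$, and $\chi(x)\equiv\chi(1)\pmod7$. The non-trivial degrees below $300$ are $65$ and $78$ \cite{Atlas}, and these characters are therefore positive on $x$. So $\beta\le4/300$, and \eqref{e:count} fails.

\emph{$S=\Sp_4(8)$ and $m=5$.} Here $\kappa=65$ and $|c^S|=36288$. The torus $T$ has order $65$ and is the centralizer of each of its non-trivial elements. So $\chi(x)\in\{0,\pm1\}$, except for the exceptional characters, which have degree $3969$ and $|\chi(x)|\le4$. Thus $\beta\le1/196$, and \eqref{e:count} fails.

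\emph{$S=\Sp_4(4)$ and $m=5$.} We may take $x=(1\,2\,3\,4\,5)$ in $\Sp_4(2)=S_6$. Let $y=(2\,1\,3\,4\,6)$, so that $xy=(2\,4\,5\,3\,6)$ and $\la x,y\ra=A_6$. By \eqref{e:inv}, a field automorphism of $S$ inverts $x$ and $y$. It acts on $A_6$ as an element of $S_6$. This element fixes $5$ and $6$ and inverts $x$, so it is $(1\,4)(2\,3)$. But that does not invert $y$.

\medskip
This final contradiction proves the ``only if'' part of Theorem \ref{t:main}.

\section{The listed actions are binary}\label{s:conv}

In cases (i)--(iv), distinct conjugates of $H$ meet trivially. By Lemma \ref{l:helly}, it is enough to show that no triangle of non-trivial elements comes from three distinct conjugates. For simple $G$, case (ii) is already in \cite{GGL}.

In case (i), (F2) shows that $\Aut(S)/S$ has a normal subgroup of odd order with abelian quotient. So a product of two conjugates of an outer involution is not a third.

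In cases (ii) and (iii), a product of two transvections, or of two homologies, with distinct centres has rank $2$ and a fixed space of dimension at least $2$. So it is not a scalar multiple of an element of rank $1$. In $\Sp_4(q)$ the group $G$ may fuse long and short root subgroups. A triangle then has two members of the same length, which we may take to be transvections. Their product $g$ is not a short root element, since $B(u,ug)$ is not identically zero.

In case (iv), suppose that $x\ne y$ and that $x,y,xy$ are special. On the $6$-dimensional module all three satisfy $X^2+X+1=0$. So $\nu=x+y$ satisfies $xy+yx=\nu$, $\nu^2=0$ and $x\nu=\nu x^{-1}$. Then $x^{-1}y=1+x^{-1}\nu$ is an involution, and $\la x,y\ra\cong A_4$. By (F1), $x$ and $y$ are conjugate under the radical of a parabolic subgroup containing $x$. Since $C_S(x)=\SU_3(q)$ has rank $1$, this parabolic subgroup is the normalizer of a long root subgroup centralized by $x$. But the form of Lemma \ref{l:form} is anisotropic there, a contradiction.

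In cases (v) and (vi), let $I(W')$ be the group of isometries $g$ with $[V,g]\le W'$. Every closed subgroup is $I(W')$, where $W'$ is a subspace of a conjugate of $W$. For each point $\la w\ra$ of $W'$, the group $I(W')$ contains a unique element $r_w$ of rank $1$ with that centre. If $g\in I(W')$ has rank $2$, then $gr_w$ and $r_wg$ have rank $1$.

Let $x=yz$, with $x,y,z$ in closed subgroups $X,Y,Z$. We show that $x\in(X\cap Y)(X\cap Z)$.
\begin{itemize}
\item If $[V,y]\cap[V,z]=0$, then $[V,x]=[V,y]\oplus[V,z]$, so $y,z\in X$.
\item If one of $[V,y]$ and $[V,z]$ contains the other, then $x\in Y$ or $x\in Z$.
\item Otherwise the two spaces are planes meeting in a point $\la w\ra$. Then $x=(yr_w)(r_wz)$, and the two factors have distinct centres, which span $[V,x]$. So they lie in $X\cap Y$ and $X\cap Z$ respectively.
\end{itemize}
By Lemma \ref{l:helly} the action is binary. This completes the proof of Theorem \ref{t:main}. \qed

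\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \emph{Nagoya Math. J.} 63 (1976), 1--91.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{dVG} C. del Valle and N. Gill, The binary actions of sporadic groups, arXiv:2609.02508.

\bibitem{GG1} N. Gill and P. Guillot, The binary actions of alternating groups, arXiv:2303.06003.

\bibitem{GG2} N. Gill and P. Guillot, The binary actions of simple groups with a single conjugacy class of involutions, arXiv:2402.02269.

\bibitem{GGL} N. Gill, P. Guillot and M. W. Liebeck, The binary actions of simple groups of Lie type of characteristic 2, \emph{Pacific J. Math.} 336 (2025), 113--135.

\bibitem{GLS} N. Gill, M. W. Liebeck and P. Spiga, \emph{Cherlin's conjecture for finite primitive binary permutation groups}, Lecture Notes in Math. 2302, Springer, 2022.

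\bibitem{GLS3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} 32 (2000), 311--315.

\bibitem{Lubeck} F. L\"ubeck, Smallest degrees of representations of exceptional groups of Lie type, \emph{Comm. Algebra} 29 (2001), 2147--2169.

\bibitem{Macbeath} A. M. Macbeath, Generators of the linear fractional groups, \emph{Proc. Sympos. Pure Math.} 12 (1969), 14--32.

\bibitem{Reeder} M. Reeder, Torsion automorphisms of simple Lie algebras, \emph{Enseign. Math.} 56 (2010), 3--47.

\bibitem{Springer} T. A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} 25 (1974), 159--198.

\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} 24 (1996), 2093--2167.

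\end{thebibliography}

\end{document}
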